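\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,top=2.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\renewcommand{\H}{\mathcal H}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\To}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Rough data near strictly stable sets]{Volume preserving mean curvature flows with rough initial data near strictly stable sets}
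\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10. Secondary 35K93, 49Q20}
\keywords{Periodic stability, strictly stable sets, volume preserving mean curvature flow, flat flow}

\begin{abstract}
We prove that strictly stable sets in the flat torus $\To^n$, $n\ge2$, attract the volume preserving mean curvature flow in its energy space. If a set of finite perimeter is close to a strictly stable set in $L^1$ and has almost the same perimeter, then every flat flow starting from it is smooth after a short time and converges exponentially fast, in every $C^k$-norm, to a translate of the stable set. For initial sets which are close in the Hausdorff sense we also allow a large excess of perimeter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sets $G_t$ move by the \emph{volume preserving mean curvature flow} (VMCF) when their outer normal velocity is
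\begin{equation}\label{vmcf}
V_t=\bar H_t-H_t .
\end{equation}
Here $H_t$ denotes the mean curvature of $\partial G_t$ and $\bar H_t$ its mean value. This is the $L^2$-gradient flow of the perimeter $P$ at fixed volume. It has no comparison principle and it can form singularities. A global weak solution, the \emph{flat flow}, was constructed for initial sets of finite perimeter by Mugnai, Seis and Spadaro \cite{MSS} with the scheme of \cite{ATW,LS}.

In $\R^n$, convergence to a ball was proved by Huisken \cite{Hu} for convex data and by Escher and Simonett \cite{ES} for data $C^{1,\alpha}$-close to a ball. In the flat torus $\To^n$ the role of the ball is taken by the \emph{strictly stable} sets, see Definition \ref{stable}. Building on \cite{AFJM}, Niinikoski \cite{Ni} showed for $n=3,4$ that a smooth flow starting $H^3$-close to such a set $F$ exists forever and converges to a translate of $F$ exponentially fast in $W^{2,5}$. De Gennaro, Diana, Kubin and Kubin \cite{DDKK} obtained convergence in every $C^k$-norm and in every dimension for $C^{1,1}$-close data. In these results the initial boundary is a graph over $\partial F$ with small gradient. On the other hand, Acerbi, Fusco and Morini \cite{AFM} proved that $F$ minimizes the perimeter among \emph{all} sets of its volume in an $L^1$-neighborhood. This suggests that dynamical stability should hold with no regularity of the initial set.

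Less is known for rough data. De Gennaro and Kubin \cite{DK} treat Hausdorff-close data for the time discrete scheme with a fixed time step. For the flat flow itself, exponential convergence has been obtained in $\R^2$ \cite{JMPS}, $\To^2$ \cite{ADK} and $\R^3$ \cite{JMOS}. Closest to our work, Arya, Jeon and Julin \cite{AJJ} prove that a flat flow in $\R^2$ or $\R^3$ which converges to one ball is eventually smooth. In $\R^3$ they control the multiplicity by the Li--Yau inequality, and they point out that this does not extend to higher dimensions. The Brakke inequality recently proved in \cite{DS} concerns flat flows without volume constraint, in dimensions $n\le7$.

Our aim is to prove stability in the energy space, for every strictly stable set and in every dimension.

\begin{thm*}[\textbf{Main result}]
\ \\
Let $n\ge2$ and let $F\subset\To^n$ be strictly stable. For every $\tau>0$ there is $\delta>0$ with the following property. If $E_0$ is a set of finite perimeter with Lebesgue negligible boundary and
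\[
|E_0|=|F|,\qquad |E_0\Delta F|\le\delta,\qquad P(E_0)\le P(F)+\delta,
\]
then every flat flow starting from $E_0$ is a smooth VMCF on $[\tau,\infty)$. It converges to a translate $F+p$ in every $C^k$-norm at the rate $e^{-\sigma_Ft}$, where $\sigma_F$ is the spectral gap of the second variation. Moreover, $|p|\to0$ as $\delta\to0$.
\end{thm*}

\begin{rems*}
\ \\
The set $E_0$ may have any topology, long tentacles, or small components far from $F$. Singularities can therefore occur before the time $\tau$.

If $E_0\Delta F$ lies in a thin neighborhood of $\partial F$, the excess of perimeter need not be small (Theorem \ref{MT2}). When $\partial F$ has nonzero mean curvature, any prescribed bound on $P(E_0)$ is admissible. When $\partial F$ is minimal, the excess may be anything below twice the area of the smallest component of $\partial F$, and this threshold is sharp for a strip.

The theorem of \cite{Ni} is a consequence of the main result (Remark \ref{Rclassical}). The proof also applies to balls in $\R^n$ (Remark \ref{Rball}).
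\end{rems*}

The heart of the paper is a regularization theorem near an arbitrary smooth critical set (Section 3). We approximate the discrete flow by classical flows, and replace the approximating flow by a better one at each dyadic scale $r$. The error at scale $r$ is $r^{2n+6}$. It is so small that the \emph{global} $L^2$-bound on the mean curvature forces the excess of area to be evenly spread at scale $r$. Thus the multiplicity is almost one at every scale, and no monotonicity formula is needed. An oscillation estimate for the discrete heat equation then yields the next approximation.

Several ingredients come from elsewhere. As in \cite{AJJ}, which follows the approach of Savin \cite{Sa} and Wang \cite{Wa}, we work with the upper and lower graphs of the discrete flow and subtract the time integral of the Lagrange multiplier. Lemma \ref{Lenergy} is a discrete relative energy estimate in the spirit of \cite{FHLS,La}. Lemma \ref{Lclear} uses the normal map of Heintze and Karcher \cite{HK}, and Lemma \ref{Lequi} quantifies the constancy theorem for varifolds \cite{Al}. The use of an obstacle problem in place of the Calder\'on--Zygmund decomposition, in the proof of Lemma \ref{Losc}, is borrowed from Ouyang, Spector and Stockdale \cite{OSS}.

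\section{Preliminaries}

\subsection*{Sets in flat torus}

Let $\To^n=\R^n/\mathbb Z^n$. Integrals over hypersurfaces are taken with respect to $\H^{n-1}$. For $E\subset\To^n$ we write $d_E=\dist(\cdot,E)-\dist(\cdot,\To^n\setminus E)$. Closeness in the Hausdorff sense is measured by
\[
\omega(E,G)=\sup_{E\Delta G}|d_G|\qquad(\sup\emptyset=0).
\]
For a smooth open set $F$ we denote by $\nu_F$ the outer normal, by $B_F$ the second fundamental form, by $H_F$ its trace, and by $\pi_F$ the nearest point projection onto $\partial F$. The set is \emph{critical} if $H_F$ is constant. If $\psi\in C^1(\partial F)$ is small, $F_\psi$ is the set near $F$ bounded by $\{x+\psi(x)\nu_F(x):x\in\partial F\}$. We put $\X=C^{4,1/2}(\partial F)$.

\subsection*{Classical flows and strictly stable sets}

A \emph{classical flow} is a solution $(G_t)_t$ of \eqref{vmcf} which is $C^2$ in space-time, and smooth after the initial time. Let $g(x,t)=d_{G_t}(x)$. We call the flow \emph{$\Lambda$-regular} if $g$ is $C^2$ on $\{|g|\le1/\Lambda\}$ and its space-time derivatives of order one and two are bounded there by $\Lambda$. On a compact time interval this holds for some $\Lambda$. In this region $\partial_tg=-V_t$ and $\Delta g=\sum_i\kappa_i/(1+g\kappa_i)$, where $V_t$ and the principal curvatures $\kappa_i$ are evaluated at the nearest boundary point. Hence
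\begin{equation}\label{heatg}
|\partial_tg-\Delta g+\bar H_t|\le C(n,\Lambda)|g|\qquad\text{on }\{|g|\le1/\Lambda\}.
\end{equation}

Let $F$ be smooth and critical. For $G_t=F_{\psi_t}$, equation \eqref{vmcf} is a quasilinear equation $\partial_t\psi=\mathcal N(\psi)$ with $\mathcal N(0)=0$. Its linearization at $0$ is
\[
\cL\varphi=\Delta_\tau\varphi+|B_F|^2\varphi-\frac1{P(F)}\int_{\partial F}|B_F|^2\varphi .
\]

\begin{lemma}[\textbf{Short time existence}]\label{Lshort}
\ \\
Let $F$ be smooth and critical, and let $T>0$. For all $\psi_0$ in a ball of $\X$ centered at $0$, the classical flow starting from $F_{\psi_0}$ exists on $[0,T]$, is unique, and has the form $F_{\psi_t}$. On this ball the maps $\psi_0\mapsto\psi_t\in\X$ are uniformly Lipschitz, and
\[
\|\psi_t-e^{t\cL}\psi_0\|_\X\le C(F,T)\|\psi_0\|_\X^2 .
\]
These flows are $\Lambda(F,T)$-regular, and $\|\psi_t\|_{C^k}\le C(F,T,k,s)$ for $0<s\le t\le T$ and every $k$.
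\end{lemma}

This is standard, compare \cite{ES}. Indeed, $\psi\mapsto(\partial_t\psi-\mathcal N(\psi),\psi_0)$ is a smooth map from a neighborhood of $0$ in the parabolic H\"older space $C^{9/2,9/4}(\partial F\times[0,T])$ to $C^{5/2,5/4}\times\X$. Its differential at $0$ is invertible by Schauder theory, since the nonlocal term of $\cL$ is of lower order. The lemma follows from the inverse function theorem and interior Schauder estimates.

On functions with zero mean, $-\cL$ is self-adjoint in $L^2$ with compact resolvent, and its quadratic form is the second variation $\partial^2P(F)[\varphi]=\int_{\partial F}|\nabla_\tau\varphi|^2-|B_F|^2\varphi^2$. Its kernel contains the space $T(\partial F)=\{\langle p,\nu_F\rangle:p\in\R^n\}$.

\begin{defi}[\textbf{Strictly stable set}]\label{stable}
\ \\
A smooth critical set $F$ with $0<|F|<1$ is strictly stable if $\partial^2P(F)[\varphi]>0$ for every nonzero $\varphi\in H^1(\partial F)$ which is $L^2$-orthogonal to the constants and to $T(\partial F)$. We denote by $\sigma_F>0$ the minimum of $\partial^2P(F)[\varphi]/\|\varphi\|_{L^2}^2$ over such $\varphi$.
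\end{defi}

Apart from the explicit rate and the dependence on $\psi_0$, the next lemma is contained in \cite{DDKK}. We prove it in the Appendix by the usual linearization argument, compare \cite{ES,PSZ}.

\begin{lemma}[\textbf{Stability for regular data}]\label{Lsmooth}
\ \\
Let $F$ be strictly stable. There is $\delta_F>0$ such that if $\|\psi_0\|_\X\le\delta_F$ and $|F_{\psi_0}|=|F|$, then the classical flow starting from $F_{\psi_0}$ exists for all $t\ge0$. It has the form $(F+p)_{\varphi_t}$, where $|p|\le C(F)\|\psi_0\|_\X$ and
\[
\|\varphi_t\|_{C^k}\le C(F,k,s)\|\psi_0\|_\X^{1/2}e^{-\sigma_Ft}\qquad\text{for }t\ge s>0,\ k\in\mathbb N .
\]
\end{lemma}

\subsection*{Flat flows}

Let $E_0\subset\To^n$ have finite perimeter, with $0<|E_0|<1$. We always assume that its topological boundary has zero Lebesgue measure. This ensures that the scheme attains its initial datum, see \eqref{firststep}.

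\begin{defi}[\textbf{Discrete and flat flows}, \cite{MSS}]
\ \\
A discrete flow with step $h>0$ is a sequence $(E_k)_{k\ge0}=(E^h_k)_{k\ge0}$ in which $E_k$, $k\ge1$, minimizes
\[
E\mapsto P(E)+\frac1h\int_Ed_{E_{k-1}}\d x+\frac1{\sqrt h}\big||E|-|E_0|\big| .
\]
A flat flow starting from $E_0$ is a family $(E(t))_{t>0}$ such that $|E^{h_i}_{\lfloor t/h_i\rfloor}\Delta E(t)|\to0$ for every $t>0$, for some discrete flows starting from $E_0$ with $h_i\to0$.
\end{defi}

For $k\ge1$ the set $E_k$ is an almost minimizer of the perimeter. We use its open representative whose boundary is the closure of the reduced boundary. We write
\[
d_k=d_{E_k},\quad V_k=\frac{d_{k-1}}h\Big|_{\partial E_k},\quad D_k=\frac1h\int_{E_k\Delta E_{k-1}}|d_{k-1}|,\quad \cP_k=P(E_k)+\frac{\big||E_k|-|E_0|\big|}{\sqrt h}.
\]
The existence of flat flows and the following facts, for $k\ge1$, are proved in \cite[Section 3]{MSS}; see \cite{Ma} for the regularity theory. The proofs there are written in $\R^n$. They use first variations and comparisons in balls of radius $O(\sqrt h)$, and apply unchanged in $\To^n$ for small $h$.
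\begin{itemize}
\item[(D1)] $\cP_k+D_k\le\cP_{k-1}$ and $h\|V_k\|_{L^2(\partial E_k)}^2\le C_nD_k$. In particular, $P(E_k)$, $\sum_kD_k$ and $h^{-1/2}\big||E_k|-|E_0|\big|$ are at most $P(E_0)$.
\item[(D2)] $|d_{k-1}|\le C_n\sqrt h$ on $(E_k\Delta E_{k-1})\cup\partial E_k$. Also $\H^{n-1}(\partial E_k\cap B_s(x))\ge s^{n-1}/C_n$ for $x\in\partial E_k$ and $s\le\sqrt h$.
\item[(D3)] $\partial E_k$ is a $C^2$-hypersurface outside a closed $\H^{n-1}$-null set. Every point at which a ball touches $\partial E_k$ from one side is regular.
\item[(D4)] There is $\lambda_k\in\R$ such that the mean curvature of $\partial E_k$ is $H_k=\lambda_k-V_k$. This holds at the regular points, and also in the sense that $\int_{\partial E_k}\div_\tau Y=\int_{\partial E_k}H_k\langle Y,\nu_{E_k}\rangle$ for all $C^1$ vector fields $Y$. If $|E_k|\ne|E_0|$, then $|\lambda_k|=h^{-1/2}$.
\end{itemize}
These properties are symmetric under passing to complements and changing the sign of $\lambda_k$. We will therefore prove one-sided estimates on one side only.

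\subsection*{Discrete subsolutions}

We denote by $B'_R$ the ball of radius $R$ centered at the origin of $\R^{n-1}$.

\begin{defi}\label{sub}
\ \\
Upper semicontinuous functions $u_0,\dots,u_M:B'_{2R}\to[0,1]$ form an \emph{$(R,L,\eta)$-subsolution} if there are numbers $\eta_k\ge0$ with $\frac1M\sum_{k=1}^M\eta_k\le\eta$ and the following property. Let $1\le k\le M$, $y\in B_R'$ and $c\in\R$. Suppose that a $C^2$-function $\varphi$ touches $u_k$ locally from above at $y$, and
\begin{equation}\label{cone}
|\nabla\varphi(y)|\le L,\qquad u_{k-1}\le u_k(y)-c+L|\cdot-y|\quad\text{in }B'_{2R}.
\end{equation}
Then $Mc\le\Delta\varphi(y)+\eta|\D^2\varphi(y)|+\eta_k$.
\end{defi}

In the next lemma one should think of $p_k$ and $1-q_k$ as the highest and the lowest sheet of a multivalued graph. The proof is given in the Appendix.

\begin{lemma}[\textbf{Oscillation estimate}]\label{Losc}
\ \\
For every $\theta\in(0,1)$ there are $R,L\ge1$ and $\eta,\rho\in(0,1)$, depending on $\theta$ and $n$, such that the following holds. If $M\ge2n$ and $(p_k)_{k=0}^M$, $(q_k)_{k=0}^M$ are $(R,L,\eta)$-subsolutions with
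\begin{equation}\label{overlap}
\frac1M\sum_{k=1}^M\big|\{p_k+q_k>1\}\cap B'_R\big|\le\eta,
\end{equation}
then $p_M(y)+q_M(\tilde y)\le1+\theta$ for all $y,\tilde y\in B'_\rho$.
\end{lemma}

\section{Regularization near critical sets}

In this section $F\subset\To^n$ is any smooth critical set with $0<|F|<1$. Stability is not needed. We call a discrete flow \emph{$\delta$-close} to $F$ if
\[
|E_0|=|F|,\qquad P(E_0)\le P(F)+\delta,\qquad|E_1\Delta F|\le\delta .
\]

\begin{thm}[\textbf{Regularization}]\label{Reg}
\ \\
For all $\tau,\epsilon\in(0,1)$ there are $\delta,h_0>0$ with the following property. For every $\delta$-close discrete flow with step $h\le h_0$ there is $\psi\in\X$ such that
\[
\|\psi\|_\X\le\epsilon,\qquad|F_\psi|=|F|,\qquad\omega\big(E_{\lfloor\tau/h\rfloor},F_\psi\big)\le h^{1/4}.
\]
\end{thm}

The point is that $\delta$ does not depend on $h$, while the error vanishes with $h$. The proof requires five lemmas. The first is a substitute for the comparison principle: the Lagrange multiplier moves an outer and an inner barrier by the same amount, so it does not affect the gap between them. In particular, flat flows agree with classical flows as long as the latter exist, which was first proved in \cite{JN}.

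\begin{lemma}[\textbf{Hausdorff stability}]\label{Lhaus}
\ \\
Let $(E_k)_k$ be a discrete flow with $P(E_0)\le\Lambda$, and let $j\ge0$. Let $(G_t)_t$ be a $\Lambda$-regular classical flow with $|G_t|=|E_0|$, defined on an interval $I$ of length at most $T$ which starts at $jh$. Put
\[
\omega_k=\omega(E_k,G_{kh}),\qquad a_k=h\sum_{i=j+1}^k(\lambda_i-\bar H_{ih}).
\]
There is $C=C(n,\Lambda,T)$ such that if $\omega_j+\sqrt h\le1/C$, then $\omega_k+|a_k|\le C(\omega_j+\sqrt h)$ whenever $kh\in I$.
\end{lemma}

\begin{proof}
Let $g_k=d_{G_{kh}}$, $\alpha_k=\sup_{E_k}g_k$ and $\beta_k=\inf_{\To^n\setminus E_k}g_k$. Then $\beta_k\le\alpha_k$ and $\omega_k=\max\{|\alpha_k|,|\beta_k|\}$. We argue for as long as $\omega_{k-1}\le1/(2\Lambda)$. Then (D2) gives $\omega_k\le\omega_{k-1}+C\sqrt h\le3/(4\Lambda)$.

If $\alpha_k<0$, then $|G_{kh}|-|E_k|\ge|\alpha_k|/C$. So (D1) gives $\alpha_k\ge-C\sqrt h$, and likewise $\beta_k\le C\sqrt h$. Therefore
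\begin{equation}\label{gap}
\omega_k\le\alpha_k-\beta_k+C\sqrt h .
\end{equation}
The value $\alpha_k$ is attained at some $x\in\partial E_k$, where $\{g_k=\alpha_k\}$ touches $E_k$ from outside. By (D3), $x$ is regular and $H_k(x)\ge\Delta g_k(x)$. Since $E_{k-1}\subset\{g_{k-1}\le\alpha_{k-1}\}$, we have $d_{k-1}(x)\ge g_{k-1}(x)-\alpha_{k-1}$. Using (D4) and \eqref{heatg},
\begin{align*}
\alpha_k-\alpha_{k-1}&\le g_k(x)-g_{k-1}(x)+h\big(\lambda_k-\Delta g_k(x)\big)\\
&\le a_k-a_{k-1}+Ch(\omega_k+h).
\end{align*}
Symmetrically, $\beta_k-\beta_{k-1}\ge a_k-a_{k-1}-Ch(\omega_k+h)$. We subtract these inequalities and use \eqref{gap} and the discrete Gr\"onwall lemma. This gives $\omega_k\le C(\omega_j+\sqrt h)$, and in particular the condition $\omega_k\le1/(2\Lambda)$ persists. Summing each of the two inequalities separately bounds $a_k$ from below and from above.
\end{proof}

From now on $C$ depends only on $F$, unless stated otherwise. Let $w=\min\{|d_F|,1\}$. Choose $s_0\in(0,1)$ such that $d_F$ is smooth on $\{|d_F|\le s_0\}$, and set $X=(1-d_F^2/s_0^2)_+^3\nabla d_F$. This $C^2$ field satisfies
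\begin{equation}\label{calib}
X=\nu_F\ \text{on }\partial F,\qquad|X|\le1-w^2,\qquad|\div X-H_F|\le C_0w .
\end{equation}
If $|E_k\Delta F|$ is small, then $\int_{E_k}\div X\ge P(F)/2$. In that case, testing (D4) with $X$ gives
\begin{equation}\label{mult}
|\lambda_k|\le C\big(1+P(E_0)\big)\big(1+\|V_k\|_{L^2(\partial E_k)}\big).
\end{equation}

\begin{lemma}[\textbf{Relative energy}]\label{Lenergy}
\ \\
If $\delta$ and $h$ are small, depending on $F$, then every $\delta$-close discrete flow satisfies
\begin{gather}
\int_{\partial E_k}w^2+\int_{E_k\Delta F}w\le C\delta\qquad\text{for }1\le k\le1/h,\label{en1}\\
h\sum_{1\le k\le1/h}\Big(\lambda_k^2+\int_{\partial E_k}(1+H_k^2)\Big)\le C .\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
Denote the two integrals in \eqref{en1} by $S_k$ and $I_k$. Assume $h^{-1/2}\ge|H_F|$. By \eqref{calib} and $\int_F\div X=P(F)$,
\[
S_k\le P(E_k)-\int_{E_k}\div X\le\cP_k-P(F)+C_0I_k .
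\]
So (D1) gives
\begin{equation}\label{en3}
S_k+\sum_{i=2}^kD_i\le\delta+C_0I_k .
\end{equation}
Let $k\ge2$ and $U=\{|d_{k-1}|<2C_0hw\}$. Since $w$ is $1$-Lipschitz and $h$ is small, $U$ is covered by the balls with center $y\in\partial E_{k-1}$ and radius $4C_0hw(y)>0$. Moreover, $w$ is comparable to $w(y)$ on the five-fold enlargement of such a ball. Vitali's lemma provides disjoint balls $B_{s_i}(y_i)$ of this family whose enlargements cover $U$. By (D2),
\[
\int_Uw\le C\sum_iw(y_i)s_i^n\le Ch\sum_iw(y_i)^2s_i^{n-1}\le ChS_{k-1}.
\]
Outside $U$ we have $w\le|d_{k-1}|/(2C_0h)$. Hence
\begin{equation}\label{en4}
I_k-I_{k-1}\le\int_{E_k\Delta E_{k-1}}w\le\frac{D_k}{2C_0}+ChS_{k-1}.
\end{equation}
As $I_1\le\delta$, \eqref{en3} and \eqref{en4} imply $S_k+\frac12\sum_{i=2}^kD_i\le C\delta+Ch\sum_{i=1}^{k-1}S_i$. Gr\"onwall's lemma and \eqref{en4} now give \eqref{en1}. In particular $|E_k\Delta F|\le|\{w\le\sqrt\delta\}|+I_k/\sqrt\delta\le C\sqrt\delta$. Thus \eqref{mult} applies, and \eqref{en2} follows from (D1) and (D4).
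\end{proof}

Next we show that the parts of $E_k\Delta F$ which are far from $\partial F$ disappear quickly.

\begin{lemma}[\textbf{Clearing out}]\label{Lclear}
\ \\
For all $\rho,\tau>0$ there are $\delta,h_0>0$ such that every $\delta$-close discrete flow with $h\le h_0$ satisfies $\omega(E_j,F)\le4\rho$ for some $1\le j\le\tau/h$.
\end{lemma}

\begin{proof}
We may assume $\rho<1/10$. Let $j=\lfloor\tau/h\rfloor$. By \eqref{en2} and H\"older's inequality, after decreasing $\tau$ in terms of $\rho$ and $F$ we have
\begin{equation}\label{cl1}
h\sum_{k=1}^j\Big(\frac{4n}\rho+|\lambda_k|\Big)\le\frac\rho2 .
\end{equation}
Fix $x_0$ with $d_F(x_0)\ge4\rho$. By symmetry it suffices to prove that $x_0\notin E_j$.

If $x\notin\overline{E_k}$ and $y=y(x)\in\partial E_k$ is nearest to $x$, then $y$ is regular and its principal curvatures satisfy $1+d_k(x)\kappa_i\ge0$. Since $d_{k-1}(x)\le d_k(x)+d_{k-1}(y)$, (D4) gives
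\begin{equation}\label{cl2}
d_k(x)-d_{k-1}(x)\ge h\big(H_k(y(x))-\lambda_k\big).
\end{equation}

\textbf{Step 1.} We claim that $d_k(x_0)>\rho$ for some $1\le k\le j$. Suppose not, and put $B=B_\rho(x_0)$ and $A=16\rho/\tau$. Then $d_k<2\rho$ in $B$, so $y(x)\in B_{3\rho}(x_0)\subset\{w\ge\rho\}$ for $x\in B\setminus\overline{E_k}$. At the pairs $(y,s)=(y(x),d_k(x))$, the map $(y,s)\mapsto y+s\nu_{E_k}(y)$ has Jacobian $\prod_i(1+s\kappa_i)\le e^{sH_k(y)}$. For every real number $H$,
\[
\int_0^{2\rho}(A-H)_+e^{sH}\d s\le(2\rho A+1)e^{2\rho A}.
\]
The area formula and \eqref{en1} thus give
\[
\int_{B\setminus E_k}\big(A-H_k(y(x))\big)_+\d x\le(2\rho A+1)e^{2\rho A}\,\H^{n-1}\big(\partial E_k\cap B_{3\rho}(x_0)\big)\le C_{\rho,\tau}\delta .
\]
Also $|B\setminus E_k|\ge|B|/2$ for small $\delta$, again by \eqref{en1}. The positive parts of the distance functions satisfy
\[
d_k^+-d_{k-1}^+\ge(d_k-d_{k-1})\chi_{\To^n\setminus E_k}-|d_{k-1}|\chi_{E_k\Delta E_{k-1}} .
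\]
Integrating this over $B$ and using \eqref{cl2}, we get
\[
\int_B(d_k^+-d_{k-1}^+)\ge h\Big(\frac{A|B|}2-C_{\rho,\tau}\delta-|\lambda_k||B|-D_k\Big).
\]
We sum over $2\le k\le j$. As $(j-1)h\ge\tau/2$ for small $h$, we obtain
\[
2\rho|B|\ge4\rho|B|-C_{\rho,\tau}\delta-\tfrac12\rho|B|-hP(E_0).
\]
This is false if $\delta$ and $h$ are small, independently of $x_0$.

\textbf{Step 2.} If $d_{k-1}(x_0)\ge\rho/2$, then $d_k(x_0)\ge\rho/4$ by (D2), and so $H_k(y(x_0))\ge-4n/\rho$. Starting from the index found in Step 1, induction with \eqref{cl2} and \eqref{cl1} gives $d_j(x_0)\ge\rho/2$.
\end{proof}

The following lemma says that in a very thin neighborhood of a regular hypersurface the excess of area cannot concentrate.

\begin{lemma}[\textbf{Equidistribution}]\label{Lequi}
\ \\
Let $G=F_\psi$, where $\|\psi\|_\X$ and $\epsilon>0$ are small depending on $F$. Let $E=E_k$, $k\ge1$, be a member of a discrete flow, with $\omega(E,G)\le\epsilon$ and $P(E)\le P(G)+\delta$. Then for every Lipschitz function $f\ge0$ on $\To^n$,
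\[
\int_{\partial E}f\le(1+C\delta)\int_{\partial G}f+C\sqrt\epsilon\,\|f\|_{C^{0,1}}\int_{\partial E}(1+H_k^2).
\]
\end{lemma}

\begin{proof}
Write $g=d_G$, $\pi=\pi_G$ and $W=\int_{\partial E}(1+H_k^2)$. Let $\Gamma_i$ be the components of $\partial G$, and $S_i=\partial E\cap\pi^{-1}(\Gamma_i)$. The map $\pi$ sends $S_i$ onto $\Gamma_i$, and its differential has norm at most $1+C\epsilon$ there. Thus $\H^{n-1}(S_i)\ge\H^{n-1}(\Gamma_i)-C\epsilon$ for every $i$. It follows that $W\ge1/C$ and
\begin{equation}\label{eq1}
\H^{n-1}(S_i)\le\H^{n-1}(\Gamma_i)+\delta+C\epsilon .
\end{equation}
Let $e=(1-\langle\nu_E,\nabla g\rangle^2)^{1/2}$ on $\partial E$. Since $\div_\tau(g\nabla g)=e^2+O(\epsilon)$, (D4) gives $\int_{\partial E}e^2\le C\epsilon W$. Hence
\begin{equation}\label{eq2}
\int_{\partial E}e\,(1+|H_k|)\le C\sqrt\epsilon\,W .
\end{equation}
Let $f_i$ be the mean value of $f$ on $\Gamma_i$, and solve $\Delta_{\Gamma_i}\phi=f-f_i$ with zero mean. Schauder estimates give $\|\phi\|_{C^2}\le C\|f\|_{C^{0,1}}$, uniformly for small $\psi$. Consider $Y=(\nabla_{\Gamma_i}\phi)\circ\pi$, cut off away from $\Gamma_i$. We have $\langle Y,\nabla g\rangle=0$ and $\D Y\,\nabla g=0$, and on $S_i$ the matrix $\D\pi$ differs by $O(\epsilon)$ from the projection onto the tangent plane of $\Gamma_i$. Therefore, on $S_i$,
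\[
\big|\div_\tau Y-(f\circ\pi-f_i)\big|\le C\|f\|_{C^{0,1}}(\epsilon+e),\qquad|\langle Y,\nu_E\rangle|\le C\|f\|_{C^{0,1}}\,e .
\]
By (D4), \eqref{eq2} and $|f-f\circ\pi|\le\epsilon\|f\|_{C^{0,1}}$, we obtain
\[
\int_{S_i}f\le f_i\,\H^{n-1}(S_i)+C\sqrt\epsilon\,\|f\|_{C^{0,1}}W .
\]
We conclude by inserting \eqref{eq1} and summing over $i$.
\end{proof}

We can now improve a classical approximation. Set $N=2n+6$.

\begin{lemma}[\textbf{Improvement of approximation}]\label{Limp}
\ \\
There are $\delta_*,r_*>0$, depending on $F$, with the following property. Let $r\le r_*$ and $\sqrt h\le r^{N+1}$, and suppose that $M=r^2/h$ is an integer. Let $(E_k)_k$ be a $\delta_*$-close discrete flow with step $h$, let $j\ge1$ and $l=j+M\le1/h$. Let $G_t=F_{\psi_t}$, $t\in[jh,lh]$, be a classical flow with $|G_t|=|F|$ and $\|\psi_t\|_\X\le\delta_*$. If $\omega(E_j,G_{jh})\le r^N$, then there is $\psi'\in\X$ such that
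\[
|F_{\psi'}|=|F|,\qquad\|\psi'-\psi_{lh}\|_\X\le r,\qquad\omega(E_l,F_{\psi'})\le(r/2)^N .
\]
\end{lemma}

\begin{proof}
A number $\theta=\theta(F)\in(0,1)$ will be fixed in Step 4. Let $R,L,\eta,\rho$ be given by Lemma \ref{Losc}. Constants denoted by $C'$ may depend on $\theta$, while $C,C_1,C_2$ do not. The numbers $\delta_*$ and $r_*$ are chosen last.

\textbf{Step 1.} We define the upper and lower graphs. By Lemmas \ref{Lshort} and \ref{Lhaus} there is $C_1\ge1$ such that
\[
\omega_k+|a_k|\le\epsilon/2\quad\text{for }j\le k\le l,\qquad\text{where }\epsilon=C_1r^N .
\]
Note that $\sqrt h\le r\epsilon$, and $\epsilon\le r^2$ for small $r$. Let $g(\cdot,t)=d_{G_t}$ and $g_k=g(\cdot,kh)$. Fix $x_0\in\partial G_{lh}$. Choose Euclidean coordinates $x=(x',x_n)$ centered at $x_0$ with $\nabla g_l(x_0)=e_n$, and let $Z=B'_{2Rr}\times[-r,r]$. Then
\begin{equation}\label{flat}
|\nabla g-e_n|\le C'r,\qquad|g-x_n|\le C'r^2\qquad\text{in }Z\times[jh,lh].
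\end{equation}
So the bottom of $Z$ lies in $E_k$, its top lies outside $\overline{E_k}$, and $|x_n|\le r/2$ on $(\partial E_k\cup\partial G_{kh})\cap Z$. For $y\in B'_{2R}$, let $u_k^+(y)$ and $u_k^-(y)$ be the maximum and the minimum of $g_k$ on $\partial E_k\cap Z\cap\{x'=ry\}$. Since $g_k$ increases in $x_n$,
\begin{equation}\label{below}
g_k(\xi)\le u_k^+(\xi'/r)\qquad\text{for }\xi\in\overline{E_k}\cap Z .
\end{equation}
The functions
\[
p_k=\frac12+\frac{u_k^+-a_k}\epsilon,\qquad q_k=\frac12-\frac{u_k^--a_k}\epsilon
\]
are upper semicontinuous and take values in $[0,1]$.

\textbf{Step 2.} We show that $(p_k)_{k=j}^l$ is an $(R,L,\eta)$-subsolution. The same then holds for $(q_k)_{k=j}^l$ by symmetry. We will use the following consequence of \eqref{flat} and $|\nabla g|=1$:
\begin{equation}\label{length}
\big||\nabla g+b|-1\big|\le C'\epsilon\qquad\text{if }b\perp e_n\text{ and }|b|\le L\epsilon/r .
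\end{equation}
Let $j<k\le l$, and let $y,c,\varphi$ be as in Definition \ref{sub} for $p_k$. Let $x\in\partial E_k$ be the point where $u_k^+(y)$ is attained. Derivatives of $\varphi$ are evaluated at $y$ below.

By \eqref{below}, the function $\Psi(\xi)=g_k(\xi)-a_k-\epsilon(\varphi(\xi'/r)-\frac12)$ vanishes at $x$ and is nonpositive on $E_k$ near $x$. Hence $x$ is regular and
\[
H_k(x)\ge\frac{\Delta\Psi-\langle\D^2\Psi\,\nu,\nu\rangle}{|\nabla\Psi|}(x),\qquad\nu=\frac{\nabla\Psi}{|\nabla\Psi|}(x).
\]
Here $||\nabla\Psi|-1|\le C'\epsilon$ by \eqref{length}. Moreover $|\nu-\nabla g_k|\le C'\epsilon/r$, $|\nu'|\le C'r$ and $\D^2g_k\nabla g_k=0$. Thus $H_k(x)\ge\Delta g_k(x)-\epsilon r^{-2}\Delta\varphi-C'\epsilon(1+|\D^2\varphi|)$. By (D4), the number $d=d_{k-1}(x)$ satisfies
\begin{equation}\label{im1}
\frac dh\le\lambda_k-\Delta g_k(x)+\frac\epsilon{r^2}\Delta\varphi+C'\epsilon(1+|\D^2\varphi|).
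\end{equation}

To bound $d$ from below, put $s=\epsilon c+a_k-a_{k-1}-g_k(x)+g_{k-1}(x)$. By \eqref{heatg},
\begin{equation}\label{im2}
\Big|\frac sh-\frac{\epsilon c}h-\lambda_k+\Delta g_k(x)\Big|\le C\epsilon .
\end{equation}
From \eqref{cone} and \eqref{below} we obtain
\[
s\le g_{k-1}(x)-g_{k-1}(\xi)+\frac{L\epsilon}r|x'-\xi'|\qquad\text{for all }\xi\in\overline{E_{k-1}}\cap Z .
\]
By (D2), $|d|\le C\sqrt h\le C\epsilon$, so all points within distance $|d|$ of $x$ lie in $Z$. If $d\ge0$, we choose $\xi\in\overline{E_{k-1}}$ with $|x-\xi|=d$. Then $s\le\langle\nabla g_{k-1}(x)+b,x-\xi\rangle+Cd^2$ for some $b$ as in \eqref{length}. If $d<0$, we choose $\xi=x+|d|\nabla g_{k-1}(x)\in\overline{E_{k-1}}$. Then $g_{k-1}(x)-g_{k-1}(\xi)=d$ and $|x'-\xi'|\le C'r|d|$. In both cases
\[
s\le d+C'\epsilon|d| .
\]
The right-hand side is increasing in $d$, so we may insert \eqref{im1}. Using \eqref{im2} and multiplying by $r^2/(\epsilon h)$, we arrive at
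\[
Mc\le\Delta\varphi+C'r^2|\D^2\varphi|+\eta_k,\qquad\eta_k=C'r^2(1+|\lambda_k|).
\]
By \eqref{en2} and H\"older's inequality, $\frac1M\sum_k\eta_k=C'h\sum_{k=j+1}^l(1+|\lambda_k|)\le C'r$. This proves the claim for small $r$.

\textbf{Step 3.} We verify \eqref{overlap}. Let $\zeta:\R^{n-1}\to[0,1]$ be $C/r$-Lipschitz, equal to $1$ on $B'_{Rr}$ and supported in $B'_{2Rr}$. Let $f(x)=\zeta(x')\min\{1,2-2|x_n|/r\}$ in $Z$, and $f=0$ elsewhere. Every vertical segment of $Z$ meets $\partial E_k$. If $p_k(y)+q_k(y)>1$, that is, $u_k^+(y)>u_k^-(y)$, then the segment over $ry$ meets it at least twice. By the area formula and \eqref{flat},
\[
\int\zeta+r^{n-1}\big|\{p_k+q_k>1\}\cap B'_R\big|\le\int_{\partial E_k}f,\qquad\int_{\partial G_{kh}}f\le(1+C'r)\int\zeta .
\]
We have $\int\zeta\le C'r^{n-1}$ and $P(E_k)\le P(G_{kh})+C\delta_*$. So Lemma \ref{Lequi} gives
\[
\big|\{p_k+q_k>1\}\cap B'_R\big|\le C'(\delta_*+r)+Cr^{-n}\sqrt\epsilon\int_{\partial E_k}(1+H_k^2).
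\]
We multiply by $1/M=h/r^2$ and sum over $j<k\le l$. By \eqref{en2} and $\sqrt\epsilon\le Cr^{n+3}$, the result is at most $C'(\delta_*+r)$. This is less than $\eta$ if $\delta_*$ and $r_*$ are small.

Lemma \ref{Losc} now yields $u_l^+(y)-u_l^-(\tilde y)\le\theta\epsilon$ for $y,\tilde y\in B'_\rho$. Consequently
\begin{equation}\label{osc}
\operatorname*{osc}_{\partial E_l\cap B_{\rho r}(x_0)}g_l\le\theta\epsilon\qquad\text{for every }x_0\in\partial G_{lh}.
\end{equation}

\textbf{Step 4.} We construct $\psi'$. Write $\psi=\psi_{lh}$, $\pi=\pi_F$ and $\ell=d_F-\psi\circ\pi$. Taylor expansion along the normal lines of $\partial F$ shows that on $\partial E_l$
\[
|\ell|\le C\epsilon,\qquad|g_l-(J\circ\pi)\,\ell|\le C\epsilon^2 .
\]
Here $J(z)=\langle\nu_F(z),\nabla g_l(z+\psi(z)\nu_F(z))\rangle$ is $C$-Lipschitz and at least $1/2$. Assuming $r\le\theta$, we deduce from \eqref{osc} that
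\[
|\ell(x)-\ell(\tilde x)|\le C\theta\epsilon\qquad\text{if }x,\tilde x\in\partial E_l\text{ and }|\pi(x)-\pi(\tilde x)|\le\rho r/4 .
\]
Take a partition of unity $(\chi_i)_i$ on $\partial F$ subordinate to balls $B_{\rho r/4}(z_i)$, $z_i\in\partial F$, with bounded overlap and $\|\chi_i\|_{C^5}\le C'r^{-5}$. Choose $x_i\in\partial E_l$ with $\pi(x_i)=z_i$, and set $\phi=\sum_i\ell(x_i)\chi_i$. Then $\|\phi\|_\X\le C'\epsilon r^{-5}$, and $|\ell-\phi\circ\pi|<C\theta\epsilon$ on $\partial E_l$. Hence
\[
F_{\psi+\phi-C\theta\epsilon}\subset E_l\subset F_{\psi+\phi+C\theta\epsilon}.
\]
Since $||E_l|-|F||\le C\sqrt h\le C\theta\epsilon$, there is a constant $c_0$ with $|c_0|\le C\theta\epsilon$ such that $\psi'=\psi+\phi+c_0$ satisfies $|F_{\psi'}|=|F|$. It follows that $\omega(E_l,F_{\psi'})\le C_2\theta r^N$, and we fix $\theta=2^{-N}/C_2$, where we may assume $C_2\ge1$. Finally, $\|\psi'-\psi\|_\X\le C'r^{N-5}\le r$ for small $r$.
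\end{proof}

\begin{proof}[Proof of Theorem \ref{Reg}]
Let $K\ge1$ be the Lipschitz constant in Lemma \ref{Lshort} for $T=1$. We may assume that $\delta_*$ is smaller than the radius of the ball in that lemma. Fix $\bar r\le\min\{r_*,1\}$ with
\[
4\bar r^2\le\tau,\qquad2K\bar r\le\min\{\delta_*,\epsilon\}.
\]
By Lemma \ref{Lclear}, if $\delta\le\delta_*$ and $h$ are small, there is $1\le j_0\le\tau/(2h)$ with $\omega(E_{j_0},F)\le(\bar r/2)^N$. Choose $r_0\in[\bar r/2,\bar r]$ such that $r_0/\sqrt h$ is a power of $2$. Put $r_i=2^{-i}r_0$, and let $I$ be the first index with $r_I^{N+1}<\sqrt h$. For $i<I$ the number $r_i^2/h$ is an integer, and we set $j_{i+1}=j_i+r_i^2/h$. Then $j_Ih\le\tau$.

We construct, for $0\le i\le I$, classical flows $F_{\psi^i_t}$ on $[j_ih,1]$ with volume $|F|$ such that
\[
\omega\big(E_{j_i},F_{\psi^i_{j_ih}}\big)\le r_i^N,\qquad\sup_t\|\psi_t^i\|_\X\le K(r_0+\dots+r_{i-1})\le2K\bar r .
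\]
For $i=0$ we take $\psi^0=0$. Given $\psi^i$ with $i<I$, we apply Lemma \ref{Limp} with $r=r_i$ and start the next flow from $F_{\psi'}$ at time $j_{i+1}h$. By Lemma \ref{Lshort}, $\|\psi_t^{i+1}-\psi_t^i\|_\X\le Kr_i$ on $[j_{i+1}h,1]$. This completes the induction.

Now $r_I^N<h^{N/(2N+2)}\le h^{1/3}$. For $k=\lfloor\tau/h\rfloor$, Lemma \ref{Lhaus} gives $\omega(E_k,F_{\psi^I_{kh}})\le Ch^{1/3}$, which is at most $h^{1/4}$ for small $h$. So $\psi=\psi^I_{kh}$ has the required properties.
\end{proof}

\section{The main result}

We now state the main result precisely. Sets which differ by a null set are identified in the conclusions. Flat flows need not be unique, and $p$ may depend on the chosen flow.

\begin{thm}[\textbf{Main Theorem}]\label{MT}
\ \\
Let $n\ge2$, let $F\subset\To^n$ be strictly stable, and let $\tau,\epsilon\in(0,1)$. There is $\delta=\delta(F,\tau,\epsilon)>0$ with the following property. Let $E_0$ be a set of finite perimeter with Lebesgue negligible boundary and
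\[
|E_0|=|F|,\qquad|E_0\Delta F|\le\delta,\qquad P(E_0)\le P(F)+\delta .
\]
Then every flat flow $(E(t))_t$ starting from $E_0$ satisfies the following.
\begin{itemize}
\item[(i)] It is a smooth solution of \eqref{vmcf} on $[\tau,\infty)$.
\item[(ii)] There is $p\in\R^n$ with $|p|\le C(F)\epsilon$ such that $E(t)=(F+p)_{\varphi_t}$ for $t\ge\tau$.
\item[(iii)] $\|\varphi_t\|_{C^k}\le C(F,\tau,k)\,\epsilon\,e^{-\sigma_Ft}$ for all $t\ge\tau$ and $k\in\mathbb N$.
\end{itemize}
\end{thm}

\begin{proof}
Let $(E^{h_i}_k)_k$ be discrete flows converging to the flat flow, and let $\epsilon'=\min\{\epsilon^2,\delta_F\}$.

\textbf{Step 1.} Suppose that there are indices $k_i$ and functions $\psi_i\in\X$ such that
\begin{equation}\label{limit}
k_ih_i\to t_*,\qquad\|\psi_i\|_\X\le\epsilon',\qquad|F_{\psi_i}|=|F|,\qquad\omega(E^{h_i}_{k_i},F_{\psi_i})\to0 .
\end{equation}
A subsequence of $\psi_i$ converges in $C^4$ to some $\psi\in\X$ with $\|\psi\|_\X\le\epsilon'$ and $|F_\psi|=|F|$. Along it, $\omega(E^{h_i}_{k_i},F_\psi)\to0$. Let $(G_t)_{t\ge0}$ be the global classical flow starting from $F_\psi$ given by Lemma \ref{Lsmooth}. By Lemma \ref{Lhaus}, $\omega(E^{h_i}_{k_i+k},G_{kh_i})\to0$ uniformly for bounded $kh_i$. Therefore
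\[
E(t)=G_{t-t_*}\qquad\text{for all }t>t_* .
\]

\textbf{Step 2.} Let $2\delta$ be the closeness required in Theorem \ref{Reg} for $\tau/2$ and $\epsilon'$. By (D1), for every $s>0$,
\begin{equation}\label{firststep}
|E_1^h\Delta E_0|\le|\{|d_{E_0}|\le s\}|+\frac hsP(E_0).
\end{equation}
Since $\partial E_0$ is negligible, $|E^h_1\Delta E_0|\to0$ as $h\to0$. So the discrete flows are $2\delta$-close to $F$ for large $i$, and Theorem \ref{Reg} gives \eqref{limit} with $t_*=\tau/2$. All three claims follow from Step 1 and Lemma \ref{Lsmooth} with $s=\tau/2$.
\end{proof}

Under Hausdorff closeness the flow itself removes a large excess of perimeter.

\begin{thm}[\textbf{Large perimeter}]\label{MT2}
\ \\
Let $n\ge2$, let $F\subset\To^n$ be strictly stable with boundary components $\Sigma_1,\dots,\Sigma_m$, and let $P_0>0$. If $H_F=0$, assume that
\begin{equation}\label{threshold}
P_0<P(F)+2\min_i\H^{n-1}(\Sigma_i).
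\end{equation}
For every $\epsilon\in(0,1)$ there are $\delta,T>0$ with the following property. If
\[
|E_0|=|F|,\qquad P(E_0)\le P_0,\qquad\omega(E_0,F)\le\delta,
\]
then every flat flow starting from $E_0$ is a smooth solution of \eqref{vmcf} on $[T,\infty)$. There it has the form $(F+p)_{\varphi_t}$, with $|p|\le C(F)\epsilon$ and $\|\varphi_t\|_{C^k}\le C(F,k)\,\epsilon\,e^{-\sigma_F(t-T)}$ for all $k$.
\end{thm}

\begin{proof}
Let $\delta'$ be the closeness required in Theorem \ref{Reg} for $\tau=1/2$ and $\epsilon'=\min\{\epsilon^2,\delta_F\}$. We consider discrete flows with $|E_0|=|F|$ and $P(E_0)\le P_0$.

\textbf{Step 1.} We claim that there is $\gamma\in(0,1)$ such that $\omega(E_k,F)\le\gamma$ and $\|V_k\|_{L^2}\le\gamma$ imply
\begin{equation}\label{alt}
P(E_k)\le P(F)+\delta'\qquad\text{or}\qquad H_F\ne0\ \text{ and }\ \lambda_k/H_F\ge3/2 .
\end{equation}
Otherwise take counterexamples with $\gamma\to0$. They converge to $F$ in $L^1$. By \eqref{mult} we may assume that their multipliers converge to some $\lambda$, and their first variations are bounded. By Allard's compactness theorem \cite{Al}, a subsequence of the boundaries converges to an integral varifold supported in $\partial F$. Its multiplicity $\vartheta$ is at least $1$ by lower semicontinuity of the perimeter. Passing to the limit in (D4) gives
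\[
\int_{\partial F}\vartheta\,\div_\tau Y=\lambda\int_{\partial F}\langle Y,\nu_F\rangle .
\]
Tangential fields $Y$ show that $\vartheta$ equals an integer $\vartheta_i$ on each $\Sigma_i$, and normal fields show that $\vartheta_iH_F=\lambda$. The perimeters converge to $\sum_i\vartheta_i\H^{n-1}(\Sigma_i)$, so some $\vartheta_i$ is at least $2$.

If $H_F\ne0$, then $\lambda/H_F\ge2$, a contradiction. If $H_F=0$, we use the following case of White's theorem \cite{Wh}: if sets converge to $F$ in $L^1_{\rm loc}$ and their reduced boundaries converge as varifolds with locally bounded first variations, then the limit is the varifold of $\partial F$ plus twice an integral varifold. So every $\vartheta_i$ is odd, and one of them is at least $3$. This contradicts \eqref{threshold}. We also take $\gamma$ so small that $\omega(E_k,F)\le\gamma$ implies \eqref{mult} and $|E_k\Delta F|\le\delta'$.

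\textbf{Step 2.} Let $T_1$ be large and $K=\lfloor T_1/h\rfloor$. We apply Lemma \ref{Lhaus} to the constant flow $F$. If $\delta$ and $h$ are small, depending also on $T_1$, then
\[
\omega(E_k,F)\le\gamma\quad\text{for }k\le K+1,\qquad\Big|h\sum_{k=1}^K(\lambda_k-H_F)\Big|\le1 .
\]
Call $k\in\{1,\dots,K\}$ bad if $\|V_k\|_{L^2}>\gamma$, and good otherwise. By (D1) and \eqref{mult},
\[
h\sum_{k\text{ bad}}(1+|\lambda_k|)\le C_3=C_3(F,P_0,\gamma).
\]
Suppose that the first alternative in \eqref{alt} fails for all good $k$. If $H_F=0$, then all indices are bad and $Kh\le C_3$. If $H_F\ne0$, then
\[
\frac32(Kh-C_3)-\frac{C_3}{|H_F|}\le h\sum_{k=1}^K\frac{\lambda_k}{H_F}\le Kh+\frac1{|H_F|}.
\]
Both are impossible for large $T_1=T_1(F,P_0,\gamma)$.

\textbf{Step 3.} Thus $P(E_k)\le P(F)+\delta'$ for some good $k$. For small $h$, \eqref{mult} gives $|\lambda_k|<h^{-1/2}$, so $|E_k|=|F|$ by (D4). Hence $(E_{k+i})_{i\ge0}$ is a discrete flow which is $\delta'$-close to $F$. By Theorem \ref{Reg}, \eqref{limit} holds along a subsequence with $t_*\le T_1+1/2$. Step 1 of the previous proof and Lemma \ref{Lsmooth} give the claim with $T=T_1+1$.
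\end{proof}

\begin{rem}[\textbf{Sharpness}]
\ \\
The strip $F=\To^{n-1}\times(0,\frac12)$ is strictly stable and $H_F=0$. For small $s>0$ let
\[
E_0=\To^{n-1}\times\big((0,\tfrac12-s)\cup(\tfrac12,\tfrac12+s)\big).
\]
Then $|E_0|=|F|$, $\omega(E_0,F)=s$ and $P(E_0)=P(F)+2$. The set $E_0$ is smooth and critical, so its flat flow is constant by Lemma \ref{Lhaus}. Thus equality cannot be allowed in \eqref{threshold}, and the assumption on the perimeter cannot be dropped from Theorem \ref{MT}.
\end{rem}

\begin{rem}[\textbf{Classical flows}]\label{Rclassical}
\ \\
Let $\psi_0$ be smooth and small in $C^{1,\alpha}(\partial F)$, with $|F_{\psi_0}|=|F|$. The classical flow starting from $F_{\psi_0}$ has lifetime at least some $T(F,\alpha)>0$, see \cite{ES} and \cite[Section 2]{Ni}. By Lemma \ref{Lhaus} it agrees with every flat flow while it exists. Theorem \ref{MT} with $\tau<T(F,\alpha)$ shows that it is global and converges as stated there. Since $H^3(\partial F)\subset C^{1,1/4}(\partial F)$ for $n\le4$, we recover the global existence and exponential convergence proved in \cite{Ni}.
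\end{rem}

\begin{rem}[\textbf{Balls in Euclidean space}]\label{Rball}
\ \\
The proofs use the compactness of $\partial F$ and of the sets $\partial E_k$, but not that of $\To^n$. So both theorems hold for bounded sets in $\R^n$ and $F=B_1$, where $\sigma_F=n+1$. By the quantitative isoperimetric inequality \cite{FMP}, $L^1$-closeness to some unit ball then follows from the other assumptions of Theorem \ref{MT}. Hence, in every dimension, if $|E_0|=|B_1|$ and $P(E_0)\le P(B_1)+\delta(n,\tau)$, every flat flow starting from $E_0$ is smooth for $t\ge\tau$ and converges smoothly to a unit ball at the rate $e^{-(n+1)t}$.
\end{rem}

\section{Appendix}

\subsection*{The oscillation estimate}

\begin{proof}[Proof of Lemma \ref{Losc}]
Let $m=n-1$. We will choose $R\ge2$, $K\ge2$, $\eta\le1/K$ and $\rho$ in this order, and we set $L=\sqrt{2K}+3$. Constants $C_R$ depend only on $R$ and $m$.

Let $(u_k)_k$ be an $(R,L,\eta)$-subsolution. Put $\tilde u_k(y)=(u_k(y)-|y|^2/R^2)_+$, extended by zero to $\R^m$, and consider the sup-convolution
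\[
v_k(z)=\max_y\Big(\tilde u_k(y)-\frac K2|z-y|^2\Big).
\]
Then $\tilde u_k\le v_k\le1$, and $v_k$ is $\sqrt{2K}$-Lipschitz with compact support in $B'_{2R}$. The function $v_k+\frac K2|\cdot|^2$ is convex, so $v_k$ is twice differentiable almost everywhere by Alexandrov's theorem. At such a point $z$ the maximum is attained at $y(z)=z+\nabla v_k(z)/K$.

\textbf{Step 1.} Let $\kappa=1+\eta$ and $f_k=2m/R^2+4m\eta K+\eta_k$. We claim that, in the sense of distributions,
\begin{equation}\label{euler}
M(v_k-v_{k-1})\le\kappa\Delta v_k+f_k .
\end{equation}
The singular part of $\Delta v_k$ is nonnegative, so it suffices to check this at a point $z$ of twice differentiability. If $v_k(z)=0$, then $z$ is a minimum point and \eqref{euler} is clear. Otherwise $y=y(z)$ satisfies $\tilde u_k(y)>0$, and so $y\in B_R'$. For $i=k-1,k$ we have
\[
u_i(\xi)\le v_i(\xi+z-y)+\frac K2|z-y|^2+\frac{|\xi|^2}{R^2}\qquad\text{for }\xi\in B'_{2R},
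\]
with equality for $i=k$ and $\xi=y$. The case $i=k$ shows that for each $\iota>0$ a polynomial $\varphi$ with $|\nabla\varphi(y)|\le L$ and $\D^2\varphi=\D^2v_k(z)+(2R^{-2}+\iota)I$ touches $u_k$ from above at $y$. The case $i=k-1$ gives \eqref{cone} with $c=v_k(z)-v_{k-1}(z)$. Since $\D^2v_k\ge-KI$, we have $|\D^2v_k|\le\Delta v_k+2mK$. Now \eqref{euler} follows from Definition \ref{sub} as $\iota\to0$. Note that
\begin{equation}\label{sumf}
\frac1M\sum_{k=1}^Mf_k\le\gamma:=\frac{2m}{R^2}+5m\eta K\le C_R .
\end{equation}

\textbf{Step 2.} We claim that the pointwise Hessians satisfy
\begin{equation}\label{weak}
\frac1M\sum_{k=1}^M\big|\{|\D^2v_k|>K^{3/4}\}\big|\le C_RK^{-1/2}.
\end{equation}
We regard $v_k$ as a function on the torus $Q=\R^m/(8R\mathbb Z)^m$. Mollification preserves \eqref{euler} and the bounds on $v_k$ and $\nabla v_k$, and the Hessians of the mollifications converge almost everywhere to $\D^2v_k$. By Fatou's lemma we may thus assume in this step that each $v_k$ is smooth. The functions
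\[
\mu_k=\kappa\Delta v_k+f_k-M(v_k-v_{k-1})
\]
are nonnegative, and $\frac1M\sum_k\int_Q\mu_k\le C_R$ by \eqref{sumf}.

Let $w_0=0$, and let $w_k$ minimize
\[
\int_Q\frac\kappa2|\nabla w|^2+\frac M2(w-w_{k-1})^2+(K-\mu_k)w
\]
among nonnegative $w\in H^1(Q)$. By the regularity theory for the obstacle problem \cite{KS}, $w_k\in H^2(Q)$. The variational inequality says that
\[
b_k:=\mu_k-M(w_k-w_{k-1})+\kappa\Delta w_k\le K,
\]
with equality almost everywhere on $\{w_k>0\}$. Almost everywhere on $\{w_k=0\}$ we have $\D^2w_k=0$, and so $b_k=\mu_k+Mw_{k-1}\ge0$. Thus $0\le b_k\le K$. Moreover, $\frac1M\sum_k\int b_k=\frac1M\sum_k\int\mu_k-\int w_M\le C_R$. Therefore
\begin{equation}\label{obst}
\frac1M\sum_k|\{w_k>0\}|\le\frac{C_R}K,\qquad\frac1M\sum_k\|b_k\|_{L^2}^2\le C_RK .
\end{equation}
The functions $U_k=v_k+w_k$ solve $M(U_k-U_{k-1})-\kappa\Delta U_k=f_k-b_k$. We test this with $-\Delta U_k$ and sum over $k$. As $f_k$ is constant in space, we get
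\[
\frac1M\sum_k\|\D^2U_k\|_{L^2}^2\le\|\nabla v_0\|_{L^2}^2+\frac1M\sum_k\|b_k\|_{L^2}^2\le C_RK .
\]
Since $\D^2v_k=\D^2U_k$ almost everywhere on $\{w_k=0\}$, \eqref{weak} follows from Chebyshev's inequality and \eqref{obst}.

\textbf{Step 3.} Let $A_k\subset B'_{2R}$ be the set where $v_k$ is twice differentiable and $|\D^2v_k|\le K^{3/4}$. On $A_k$ the map $z\mapsto y(z)$ is the gradient of a convex function whose Hessian there is at least $(1-K^{-1/4})I$. It is therefore injective on $A_k$, with Jacobian at least $1-mK^{-1/4}$. Since $\tilde u_k(y(z))\ge v_k(z)$, the area formula gives
\[
\int\tilde u_k\ge(1-mK^{-1/4})\int_{A_k}v_k .
\]
Together with \eqref{weak} and $v_k\le1$, this yields
\begin{equation}\label{L1}
\frac1M\sum_{k=1}^M\int(v_k-\tilde u_k)\le C_RK^{-1/4}.
\end{equation}

\textbf{Step 4.} Let $v_k^p$ and $v_k^q$ be the functions $v_k$ associated with $(p_k)_k$ and $(q_k)_k$, and let $W_k=v_k^p+v_k^q-1$ on $\R^m$. The function $(\tilde p_k+\tilde q_k-1)_+$ is at most $1$ and vanishes outside $\{p_k+q_k>1\}\cap B'_R$. By \eqref{L1} and \eqref{overlap} there is an index $1\le k\le M/2$ with
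\[
\int(W_k)_+\le C_RK^{-1/4}+3\eta .
\]
The kernel $\Gamma_i$ of $(1-\kappa M^{-1}\Delta)^{-i}$ on $\R^m$ is a probability density. Iterating \eqref{euler} and using \eqref{sumf}, we obtain $W_M\le\Gamma_{M-k}*W_k+2\gamma$. For $i\ge M/2\ge m$, Fourier inversion and Bernoulli's inequality give
\[
\|\Gamma_i\|_{L^\infty}\le\int_{\R^m}\Big(1+\frac{|\xi|^2}M\Big)^{-i}\d\xi\le\int_{\R^m}\Big(1+\frac{|\xi|^2}{2m}\Big)^{-m}\d\xi=C_m .
\]
Finally, $p_M(y)\le v_M^p(0)+(\frac K2+1)|y|^2$, and similarly for $q_M$. Hence, for $y,\tilde y\in B'_\rho$,
\[
p_M(y)+q_M(\tilde y)-1\le\frac{4m}{R^2}+C_RK^{-1/4}+(3C_m+10mK)\eta+(K+2)\rho^2 .
\]
Choosing $R$, $K$, $\eta$ and $\rho$ in turn makes each of the four terms at most $\theta/4$.
\end{proof}

\subsection*{Stability for regular data}

\begin{proof}[Proof of Lemma \ref{Lsmooth}]
Put $b=\|\psi_0\|_\X$. If $|F_\psi|=|F|$, then the mean value of $\psi$ satisfies
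\begin{equation}\label{mean}
|\bar\psi|\le C\|\psi\|_{L^\infty}^2 .
\end{equation}

\textbf{Step 1.} Decompose $\psi_0=\bar\psi_0+\langle q,\nu_F\rangle+\psi^\perp$ orthogonally in $L^2$, with $|q|\le Cb$. For $T\ge1$ we have $\|e^{T\cL}\psi^\perp\|_\X\le Ce^{-\sigma_FT}b$, with $C$ independent of $T$. Lemma \ref{Lshort}, \eqref{mean} and interpolation between $C^0$ and $C^{12}$ give
\[
\|\psi_T-\langle q,\nu_F\rangle\|_\X\le Ce^{-\sigma_FT}b+C_Tb^2,\qquad\|\psi_T\|_{C^6}\le C_Tb^{1/2}.
\]
Write $F_{\psi_T}-sq=F_{\phi_s}$ for $s\in[0,1]$, and let $\nu_s$ be the normal of this set, as a function on $\partial F$. Then $\|\phi_s\|_{C^6}\le C_Tb^{1/2}$, and
\[
\partial_s\phi_s=-\frac{\langle q,\nu_s\rangle}{\langle\nu_F,\nu_s\rangle}=-\langle q,\nu_F\rangle+O(C_Tb^{3/2})\qquad\text{in }C^5 .
\]
Hence $\|\phi_1\|_\X\le Ce^{-\sigma_FT}b+C_Tb^{3/2}$. We fix $T$ large and then $\delta_F$ small, so that this is at most $b/2$.

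By iteration the flow $(G_t)_t$ is global, and $G_{iT}-p_i$ is a graph over $\partial F$ with $\X$-norm at most $2^{-i}b$. Here $p_0=0$ and $|p_{i+1}-p_i|\le C2^{-i}b$. Let $p=\lim_ip_i$, so that $|p|\le Cb$. We apply Lemma \ref{Lshort} on the intervals $[iT,(i+2)T]$. It shows that $G_t-p=F_{\varphi_t}$, that all $C^k$-norms of $\varphi_t$ are bounded for $t\ge s>0$, and that
\begin{equation}\label{rate}
\|\varphi_t\|_{L^\infty}\le Cb^{1/2}e^{-ct}\qquad\text{for some }c=c(F)>0 .
\end{equation}

\textbf{Step 2.} We improve the rate. Constants may now depend on $k$ and $s$. The function $\tilde\varphi=\varphi-\bar\varphi$ solves $\partial_t\tilde\varphi=\cL\tilde\varphi+Q_t$, where $Q_t$ has zero mean. By Taylor expansion of $\mathcal N$, \eqref{mean} and interpolation, for $t\ge s$,
\[
\|Q_t\|_{H^k}\le C\|\varphi_t\|_{C^{k+2}}^2\le C\|\varphi_t\|_{L^\infty}^{3/2}\le Cb^{1/2}e^{-3ct/2}.
\]
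Since $\|\varphi_s\|_{L^\infty}\le Cb$, interpolation also gives $\|\varphi_s\|_{H^k}\le Cb^{1/2}$.

The component of $\tilde\varphi_t$ in $T(\partial F)$ tends to zero, so its norm is at most $C\int_t^\infty\|Q_{t'}\|_{L^2}\d t'$. On the orthogonal complement of $T(\partial F)$ and the constants, $e^{t\cL}$ has norm at most $Ce^{-\sigma_Ft}$ in $H^k$. If $3c/2\ne\sigma_F$, which we arrange by slightly decreasing $c$, then Duhamel's formula and \eqref{mean} give
\[
\|\varphi_t\|_{H^k}\le Cb^{1/2}e^{-\min\{3c/2,\,\sigma_F\}t}\qquad\text{for }t\ge s\text{ and every }k .
\]
By Sobolev embedding this improves the exponent in \eqref{rate}. After finitely many repetitions the exponent is $\sigma_F$.
\end{proof}

\end{document}
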